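# Linear-Time Minwise Hashing at Half the Variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Densification aims to compute $k$ minwise hashes of a set with $d$ elements in $O(d+k)$ time with no loss of accuracy. The optimal densification of Shrivastava (2017) takes time $\Theta(d+k^2/d)$ on sparse sets, and the best later bound for a scheme as accurate as classical minwise hashing is $O(d+k\log k)$. We give a scheme with expected time $O(d+k)$ for every set. Each coordinate is an exact minwise hash. The variance never exceeds the classical one and is asymptotically at most half of it on sparse sets. We prove that the factor one half is optimal in the worst case among all schemes with the same collision probability, whatever their running time. The estimator obeys a Bernstein inequality whose linear term loses a factor $\log\log k$. A variant with time $O(d+k\log\log k)$ satisfies the full Chernoff bounds, up to a factor $1-\varepsilon$ in the exponent.

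## 1 Introduction and Motivation

Minwise hashing (Broder, 1997) maps a set $S\subseteq\Omega$ to its first element under a random ordering of $\Omega$. It has the *LSH property*

$$\Pr\big(h(S_1)=h(S_2)\big)=\frac{|S_1\cap S_2|}{|S_1\cup S_2|}=R. \tag{1}$$

Search and learning applications need many such hashes per set. The classical method uses $k$ independent orderings, takes $O(dk)$ time, and estimates $R$ with variance $R(1-R)/k$.

**Densification Is Not Linear on Sparse Sets.** One permutation hashing (Li et al., 2012) takes $O(d+k)$ time but leaves bins empty. Filling them from nearby bins (Shrivastava and Li, 2014) preserves this time, but the variance does not tend to zero as $k$ grows. Shrivastava (2017) repaired the variance by letting each empty bin probe random bins, and proved this optimal among independent reassignment rules. Probing costs $\Theta(k^2/d)$ when $d\ll k$. Mai et al. (2019) reduced the cost to $O(k\log k)$. Further variants are due to Li et al. (2019) and Jia et al. (2021).

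**The Most Accurate Fast Sketches Pay $k\log k$.** Fast similarity sketching (Dahlgaard et al., 2017) has Chernoff bounds and takes time $O(d+k\log k)$. SuperMinHash (Ertl, 2017) takes time $O(d+k\log^2k)$ and roughly halves the variance on sparse sets. These are the closest earlier results.

**Our Contributions.**

1. We remove the logarithm: time $O(d+k)$, with variance never above the classical one and with the limiting variance of SuperMinHash (Theorem 1).
2. We obtain the Chernoff bounds of fast similarity sketching, up to a factor $1-\varepsilon$ in the exponent, in time $O(d+k\log\log k)$ (Theorem 2).
3. We prove a variance lower bound for *every* scheme with property (1), rather than for a class of densification rules (Theorem 3).

Section 6 states what remains open.

## 2 Important Notations and Concepts

Let $D=|\Omega|$. For nonempty sets $S_1,S_2$, write $a=|S_1\cap S_2|$, $u=|S_1\cup S_2|$, $R=a/u$ and $\sigma^2=R(1-R)$. Let $X$ be the number of coordinates on which the two sketches agree, and let $\hat R=X/k$. Define

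$$\alpha(\rho)=1-\frac{\tanh(\rho/2)}{\rho}.$$

This function increases from $1/2$ to $1$. Ertl's formula gives variance $(\alpha(\rho)+o(1))\sigma^2/k$ for SuperMinHash when $u,k\to\infty$ and $u/k\to\rho$.

We use a word RAM with $\Omega(\log k)$-bit words, in which a key fits in a word. As in the main theorem of Dahlgaard et al., hash functions are fully random, take constant time, and may return uniform reals. The reals serve only to break ties, so their digits can be drawn lazily at constant expected cost. In the upper bounds, $o(1)$ refers to $k\to\infty$ and is uniform over all sets.

## 3 Background: Rounds and Expanders

### 3.1 Hashing in Rounds

We borrow the following framework from Dahlgaard et al. In round $n=0,1,2,\dots$, element $x$ visits a bin $b_n(x)$ at time $n+\tau_n(x)$, where the $\tau_n(x)$ are independent and uniform in $[0,1)$. The hash $h_j(S)$ is the first element of $S$ to visit bin $j$. Round $0$ is one permutation hashing.

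Suppose that the trajectories of different elements are i.i.d. and visit every bin. Then each bin orders $\Omega$ uniformly at random, so (1) holds exactly. Dependence *within* a trajectory is allowed.

### 3.2 Ramanujan Graphs

We use the following theorem of Lubotzky, Phillips and Sarnak (1988), with their parameter $p=101$.

**Fact.** *For every large prime $q\equiv1\pmod{404}$, the group $\Gamma=\mathrm{PSL}_2(\mathbb F_q)$ has an explicit symmetric generating set $\mathcal G$ of $102$ elements, none its own inverse. The Cayley graph has girth at least $2\log_{101}q$, and all its nontrivial eigenvalues have absolute value at most $2\sqrt{101}$.*

Choose the least such $q$ with $K=|\Gamma|=q(q^2-1)/2\ge k$. The prime number theorem in progressions gives $K=(1+o(1))k$. Our bins are the elements of $\Gamma$, and we output a fixed set $J$ of $k$ of them.

Fix $g\in\mathcal G$. A *move* sends $v$ to $v\gamma g$, with $\gamma$ uniform in $\mathcal G\setminus\{g,g^{-1}\}$. Its Markov operator $P$ preserves the uniform measure. On mean-zero functions it has norm at most $(2\sqrt{101}+2)/100<1/4$.

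## 4 Issues with Current Schemes

Call $t=dn/K$ the *load* after $n$ rounds. At load $t$, about $Ke^{-t}$ bins are empty, so filling every bin takes about $K\log K$ visits. All but $O(K)$ of them land in bins filled in earlier rounds. With independent visits, an element cannot tell which visits are useless without generating them.

Copying values between bins avoids this work but loses information. Two elements that collide in round $0$ are never separated, as Dahlgaard et al. point out. We need trajectories that are predictable enough to skip and random enough to separate elements.

## 5 Linear-Time Hashing

### 5.1 Intuition: Skipping Useless Visits

Let each element walk on a bounded-degree graph. At load $t$, the neighborhood of radius $t/20$ around the empty bins is still very small. An element outside it can skip $\Omega(t)$ steps, much as in Boyer–Moore string matching. Each doubling of the load then costs $O(K)$, and there are $O(\log\log K)$ doublings.

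### 5.2 A Plain Walk Is Not Enough

A plain walk still costs $K\log\log K$, and its consecutive visits are noticeably correlated. We address both problems by making the walk a hidden *spine*. Each spine vertex launches $L$ independent excursions, and only their endpoints are visits. This slows the walk by a factor $L$, while long excursions make the visits nearly uncorrelated.

### 5.3 The Fix: A Spine with Excursions

Fix a constant integer $s\ge1$ and a power of two $L=O(\log\log K)$. Put

$$r=\left\lfloor\tfrac13\log_{100}\log_2K\right\rfloor,\qquad M=\left\lfloor\frac{\log_{101}q}{4s}\right\rfloor,\qquad G=ML,\qquad \eta=G/K.$$

Each element $x$ independently generates the following trajectory.

* If $M$ divides $i$, the spine vertex $v_i(x)$ is a fresh uniform element of $\Gamma$. Otherwise it is obtained from $v_{i-1}(x)$ by $s$ moves.
* For $n=iL+\ell$ with $0\le\ell<L$, the bin $b_n(x)$ is obtained from $v_i(x)g^\ell$ by $r$ fresh moves.

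The rounds thus split into independent *epochs* of $G$ rounds, and every $b_n(x)$ is uniform. We assume that $k$ exceeds a constant depending on $s$. Below that constant we use classical minwise hashing, which satisfies Theorems 1 and 2.

**Lemma 1.** *An element visits each bin at most once per epoch. Hence it visits a given bin in a given epoch with probability $\eta$, at a uniform time in that epoch. It misses the bin in the first $n$ rounds with probability at most $e^{-n/K}$.*

To *process* a visit is to compare its time with the earliest time recorded in its bin, and to keep the earlier visit. Put $t_0=40(L+2r)$.

**Algorithm 1.** *Input:* a set $S$ of size $d\ge2$. (A singleton is its own hash.)

1. Store each $x\in S$ in a bucket indexed by $v_0(x)$.
2. Let $n$ be the least power of two with $dn\ge K$. Process all visits in rounds before $n$.
3. While the set $E$ of empty bins is nonempty, run a *phase*:
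   * Put $t=dn/K$.
   * Find and process all visits in rounds $[n,2n)$ that land in $E$. Use packed search if $t<t_0$ and ball search otherwise (Section 5.5).
   * Double $n$ and update $E$.
4. Output the element recorded in each bin of $J$.

The first visit to every bin is processed, so the output is the sketch of Section 3.1.

### 5.4 Analysis and Optimality

**Theorem 1.** *Take $s=1$ and $L=\Theta(\log\log k)$. Each $h_j$ is a minwise hash under a uniformly random ordering, and all $k$ hashes are computed in expected time $O(d+k)$. For every pair of sets and every $\delta>0$,*

$$\operatorname{Var}(\hat R)\le\min\{1,\ \alpha(u/k)+o(1)\}\,\frac{\sigma^2}{k}, \tag{2}$$

$$\Pr(|\hat R-R|\ge\delta)\le2\exp\left(-\frac{k\delta^2}{2(\alpha(u/k)+o(1))\sigma^2+O(\delta\log\log k)}\right). \tag{3}$$

For $u\ll k$, the variance is therefore at most $(\frac12+o(1))\sigma^2/k$. If also $\delta\ll\sigma^2/\log\log k$, the exponent in (3) is asymptotically twice the classical one.

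**Theorem 2.** *Fix $\varepsilon>0$. Take $L=1$ and $s$ a sufficiently large constant. The expected time is $O(d+k\log\log k)$, properties (1) and (2) hold, and*

$$\Pr\big(\hat R\ge(1+\delta)R\big)\le\left(\frac{e^{\delta}}{(1+\delta)^{1+\delta}}\right)^{(1-\varepsilon)kR}\quad(\delta>0),$$

$$\Pr\big(\hat R\le(1-\delta)R\big)\le\left(\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\right)^{(1-\varepsilon)kR}\quad(0<\delta\le1).$$

**Theorem 3.** *Let $h_1,\dots,h_k$ be arbitrarily dependent random functions on the nonempty subsets of $\Omega$, each satisfying (1). For all $0<a<u\le D$, some pair with intersection size $a$ and union size $u$ has*

$$\operatorname{Var}(\hat R)\ge\beta\,\frac{\sigma^2}{k}-\frac{u^2}{2D},$$

*where*

$$\beta=\max\left\{\frac{u-k}{u-1},\quad \frac12-2\sqrt{\frac{k/u+1/4}{u-1}},\quad \frac{(u-2)(3u-2)}{4(u-1)(2u-1)}\right\}.$$

Let $D\to\infty$, so that the last error term vanishes. The upper bound (2) is then within the following factors of the best variance attainable by any LSH scheme.

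| Range | Factor |
|---|---|
| $\sqrt k\ll u\ll k$, or $u\gg k$ | $1+o(1)$ |
| $u\gg\sqrt k$ | $1.24+o(1)$ |
| $u\to\infty$ | $4/3+o(1)$ |

The middle entry comes from maximizing $\alpha(\rho)/\max\{\frac12,1-\frac1\rho\}$. The maximum is at $\rho=2$.

### 5.5 Running Time

We show that the expected time is

$$O\big(d+K+K\log\log K/L\big), \tag{4}$$

with a constant depending on $s$. This gives the time bounds in Theorems 1 and 2.

**Random access.** The spine moves of one epoch have at most $100^{Ms}\le q^{1/4}$ possible values. The excursions from one spine vertex have $100^{rL}=K^{o(1)}$ possible values. We obtain each of these two labels from one hash evaluation and tabulate the corresponding group elements. Any $v_i(x)$ or $b_n(x)$ is then available in constant time. These tables, and those converting between matrices and array positions, take $O(K)$ time to build. Round numbers that overflow $O(1)$ words are reached with exponentially small probability and do not affect the expectation.

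Steps 1 and 2 cost $O(d+K)$. We keep $E$ as a linked list. In a phase of load $t\ge1$, the set $E$ is contained in the set $E^x$ of bins missed by $S\setminus\{x\}$. The set $E^x$ is independent of the trajectory of $x$. By Lemma 1,

$$\Pr(j\in E^x)\le e^{-(d-1)n/K}\le e^{-t/2}. \tag{5}$$

The phase has $dn=Kt$ visits, so in expectation at most $Kte^{-t/2}$ of them land in $E$. These numbers sum to $O(K)$ over all phases.

**Ball search ($t\ge t_0$).** Use breadth-first search to mark all vertices within distance $t/20$ of $E$. A ball of this radius has at most $103^{t/20}\le e^{t/4}$ vertices. By (5), marking and later unmarking cost $O(Ke^{-t/4})$ in expectation.

Put $\Delta=\lfloor t/(80s)\rfloor+1$. The *checkpoint* of a spine index $i$ is the largest $c\le i$ that is a multiple of $\Delta$ or of $M$. A visit launched from $v_i(x)$ lies within distance

$$2s(\Delta-1)+L+2r\le t/20$$

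of $v_c(x)$. It therefore suffices to generate those visits of the phase whose checkpoint vertex is marked. By (5), their expected number is at most $Kte^{-t/4}$.

For $c=0$, we find the relevant elements by scanning the buckets of marked vertices. The expected number found is at most $de^{-t/4}\le Kte^{-t/4}$. For $c>0$, we test every element. Since $c<2n/L$, the number of tests is at most

$$d\left(\frac{2n}{L\Delta}+\frac{2n}{LM}\right)\le\frac{160sK}{L}+\frac{2Kt}{LM}.$$

The phase runs with probability at most $\min\{1,Ke^{-t}\}$. As $t$ doubles, these probabilities sum to $O(\log\log K)$, and their products with $t$ sum to $O(\log K)$. Since $M=\Theta(\log K)$, all ball searches together fit within (4).

**Packed search ($t<t_0$).** A visit from spine vertex $v$ lands at $v\omega$, where $\omega$ is one of

$$F=L\cdot100^r\le L(\log_2K)^{1/3}$$

words. We build a packed array $Q$ with an $F$-bit field for each $v$, whose bit $\omega$ records whether $v\omega\in E$.

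To do so, arrange $\Gamma$ in $K/q$ rows, the cosets $Uv$ of the cyclic group $U$ of upper unitriangular matrices. Right multiplication by $\omega$ maps each row to a row by a cyclic shift. Maintain the indicator of $E$ in this layout, with one field per bin. Then $Q$ is the OR of $F$ shifted copies of that array, and building it costs

$$O\big(F(K/q+KF/\log K)\big).$$

There are $O(\log t_0)$ such phases, so the total is $o(K)$.

A table lookup gives the $F$-bit mask of the $L$ words used by $x$ at spine index $i$. Its AND with $Q[v_i(x)]$ identifies the visits that land in $E$, and these can be listed in constant time each. If $n\ge L$, the phase needs $dn/L=Kt/L$ such tests. The total over all phases is $O(Kt_0/L)$.

If $n<L$, the whole phase belongs to spine index $0$, and we avoid testing every element. Once and for all, in time $O(d+K)$, build a packed array whose field $v$ is the OR of the masks in bucket $v$. In the phase, restrict $Q$ to words with $\ell\in[n,2n)$ and AND the two arrays. Then test only the elements of buckets with a nonzero field.

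An element $y$ is tested only if some $x$ in its bucket visits $E$ in this phase. Here $d>K/L\ge4$, so (5) remains valid when both $x$ and $y$ are removed from $S$. Summing over $y$, $x$ and rounds, the expected number of tests is at most

$$dn(1+d/K)e^{-t/2}=(K+d)te^{-t/2}.$$

This sums to $O(d+K)$, which completes the proof of (4). ∎

## 6 Limitations

The strongest statement one could hope for would combine linear time, full Chernoff bounds, and the optimal variance constant for every $u$. We have not proved it. The far tail in (3) loses a factor $\log\log k$, which Theorem 2 instead pays in time. The variance constant is not determined for $u=O(\sqrt k)$ or $u=\Theta(k)$. For fixed $u$, SuperMinHash has the limiting constant $(u-1)/(2u-1)$, slightly below our bound of $1/2$.

The results are asymptotic. The parameter $r$ grows far too slowly for practical use, and we report no experiments. The algorithm also makes several passes over its input.

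## References

* A. Broder. On the resemblance and containment of documents. *Compression and Complexity of Sequences*, 1997.
* A. Broder and M. Mitzenmacher. Completeness and robustness properties of min-wise independent permutations. *Random Structures & Algorithms*, 2001.
* S. Dahlgaard, M. Knudsen and M. Thorup. Fast similarity sketching. *FOCS*, 2017. Full version with J. Houen, arXiv:1704.04370.
* O. Ertl. SuperMinHash: a new minwise hashing algorithm for Jaccard similarity estimation. arXiv:1706.05698, 2017.
* H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability*, 1992.
* D. Gillman. A Chernoff bound for random walks on expander graphs. *SIAM J. Computing*, 1998.
* A. Healy. Randomness-efficient sampling within NC¹. *Computational Complexity*, 2008.
* P. Jia et al. Bidirectionally densifying LSH sketches with empty bins. *SIGMOD*, 2021.
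* P. Li, X. Li and C.-H. Zhang. Re-randomized densification for one permutation hashing and bin-wise consistent weighted sampling. *NeurIPS*, 2019.
* P. Li, A. Owen and C.-H. Zhang. One permutation hashing. *NIPS*, 2012.
* A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. *Combinatorica*, 1988.
* T. Mai et al. On densification for minwise hashing. *UAI*, 2019.
* A. Shrivastava. Optimal densification for fast and accurate minwise hashing. *ICML*, 2017.
* A. Shrivastava and P. Li. Densifying one permutation hashing via rotation for fast near neighbor search. *ICML*, 2014; Improved densification of one permutation hashing. *UAI*, 2014.
* M. Stein. Large sample properties of simulations using Latin hypercube sampling. *Technometrics*, 1987.
* L. Welch. Lower bounds on the maximum cross correlation of signals. *IEEE Trans. Information Theory*, 1974.

## A Proofs

Constants $C$ may depend on $s$ and may change from line to line. Norms of functions on $\Gamma$ are $L^2$ norms for the uniform probability measure.

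### A.1 Proof of Lemma 1

In round $iL+\ell$ of an epoch, the visited bin is the starting vertex multiplied by a word

$$(\gamma_1g)\cdots(\gamma_{is}g)\,g^\ell\,(\gamma'_1g)\cdots(\gamma'_rg).$$

This word is reduced. It contains $is+r$ letters other than $g$ and $is+r+\ell$ copies of $g$, so different rounds give different words. Its length is less than $2Ms+L+2r<\log_{101}q$. Two such words with the same product would give a cycle shorter than the girth.

The events $b_n(x)=j$ within an epoch are therefore disjoint, each of probability $1/K$. The remaining claims follow from the independence of epochs and $1-y\le e^{-y}$. ∎

### A.2 Decoupling the Bins

Fix a finite set of elements. A *unit* is a pair consisting of an element and an epoch. The *record* of bin $j$ lists, for each unit, the time at which it visits $j$, or $\varnothing$ if it does not. The entries of one record are independent. A function of a record is *$\theta$-stable* if changing one entry changes its value by at most $\theta$.

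**Lemma 2.** *Let $\theta=s/(4L)$. There is $p=1+o(1)$, with $p\ge1$, such that the following holds. If each $\varphi_j$ is a bounded $\theta$-stable function of the record of bin $j$, then*

$$\mathbb E\exp\Big(\sum_j\varphi_j\Big)\le\prod_j\big(\mathbb Ee^{p\varphi_j}\big)^{1/p}. \tag{6}$$

*Consequently, for any bounded functions $\varphi_j$ of the respective records,*

$$\operatorname{Var}\Big(\sum_j\varphi_j\Big)\le p\sum_j\operatorname{Var}\varphi_j. \tag{7}$$

The operator estimate below follows proofs of the expander Chernoff bound (Gillman, 1998; Healy, 2008). The last step is the usual induction for generalized Hölder inequalities (Finner, 1992).

**Proof.** First consider a single unit, with rounds $0,\dots,G-1$. Subtract constants so that $\varphi_j(\varnothing)=0$. Then $|\varphi_j|\le\theta$. For $n=iL+\ell$, define

$$f_n(j)=\int_0^1e^{\varphi_j(n+\tau)}d\tau,\qquad \mu_n=\frac1K\sum_jf_n(j),\qquad \psi_n(v)=\frac{(P^rf_n)(vg^\ell)}{\mu_n}-1.$$

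Each $\psi_n$ has mean zero and satisfies

$$0<1+\psi_n\le e^{2\theta},\qquad \|\psi_n\|\le4^{-r}e^\theta\|f_n-1\|.$$

Put $H_i=\prod_{\ell<L}(1+\psi_{iL+\ell})$. By Lemma 1, $\sum_j\varphi_j$ is a sum with one term per round. These terms are independent given the spine, so

$$\mathbb E\exp\Big(\sum_j\varphi_j\Big)=\prod_n\mu_n\cdot\mathbb E\prod_{i<M}H_i(v_i).$$

Every partial product in $H_i$ is at most $e^{s/2}$. With $\Psi_i=\sum_\ell|\psi_{iL+\ell}|$, telescoping gives

$$|H_i-1|\le C\Psi_i,\qquad \Big|H_i-1-\sum_\ell\psi_{iL+\ell}\Big|\le C\Psi_i^2.$$

Hence both $|\mathbb EH_i-1|$ and $\operatorname{Var}H_i$ are at most $CL\sum_\ell\|\psi_{iL+\ell}\|^2$.

Consider the operator $B_if=P^s(H_if)$, and split functions into their constant and mean-zero parts. Since $4^{-s}e^{s/2}<1/2$, the norms of the four blocks of $B_i$ are bounded by the entries of

$$\begin{pmatrix}\max\{1,\mathbb EH_i\}&\sqrt{\operatorname{Var}H_i}\\ \sqrt{\operatorname{Var}H_i}&1/2\end{pmatrix}.$$

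This matrix has norm at most $\max\{1,\mathbb EH_i\}+2\operatorname{Var}H_i$. Also $\mathbb E\prod_iH_i(v_i)=\langle1,B_0\cdots B_{M-1}1\rangle$. Therefore

$$\begin{aligned}\log\mathbb E\exp\Big(\sum_j\varphi_j\Big)&\le\sum_n(\mu_n-1)+CL16^{-r}\sum_n\|f_n-1\|^2\\&\le\sum_j\Big(\mathbb E(e^{\varphi_j}-1)+CL16^{-r}\,\mathbb E\varphi_j^2\Big).\end{aligned} \tag{8}$$

Now let $1\le p\le2$ and $z=\mathbb E(e^{p\varphi_j}-1)$. Since $\varphi_j\ne0$ with probability at most $\eta$, Cauchy–Schwarz gives $z^2\le C\eta\,\mathbb E\varphi_j^2$. In particular $|z|\le1/2$, so $\log(1+z)\ge z-z^2$. For $|y|\le\theta$,

$$\frac{\partial}{\partial p}\frac{e^{py}-1}{p}=\int_0^yxe^{px}dx\ge\tfrac12e^{-2\theta}y^2.$$

It follows that

$$\frac1p\log\mathbb Ee^{p\varphi_j}\ge\mathbb E(e^{\varphi_j}-1)+\Big(\tfrac12e^{-2\theta}(p-1)-C\eta\Big)\mathbb E\varphi_j^2.$$

Comparison with (8) proves (6) for one unit, with $p=1+C(L16^{-r}+\eta)=1+o(1)$.

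For finitely many units, integrate them out one at a time. Each step replaces $\varphi_j$ by $\frac1p\log\mathbb E_{\rm unit}e^{p\varphi_j}$, which is again $\theta$-stable. For infinitely many epochs, apply this to the conditional expectations of the $\varphi_j$ given the first $N$ epochs. These are $\theta$-stable and converge boundedly as $N\to\infty$.

Finally, apply (6) to $\lambda\varphi_j$ and compare second-order terms as $\lambda\to0$. This gives (7). ∎

### A.3 Proof of Theorem 1

Sections 3.1 and 5.5 prove the minwise property and the time bound. The argument below works for all permitted $s$ and $L$. We may assume $0<R<1$.

For $x\in S_1\cup S_2$, put $\xi_x=\mathbf 1\{x\in S_1\cap S_2\}-R$. Then $\sum_x\xi_x=0$ and $\sum_x\xi_x^2=u\sigma^2$. Let $Z_j=\xi_{h_j(S_1\cup S_2)}$, with $Z_j=-R$ for a record containing no visit. Then $X-kR=\sum_{j\in J}Z_j$.

**A correction that sums to zero.** We subtract the first-order effect of each visit, as in the analysis of Latin hypercube sampling (Stein, 1987). Define

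$$\rho=(1+\eta)\frac uK,\qquad c_n=\int_n^{n+1}e^{-\rho y}dy,\qquad Y_j=\sum_{(x,n):\,b_n(x)=j}\xi_xc_n.$$

Every element makes exactly one visit per round, so $\sum_{j\in\Gamma}Y_j=0$. Thus

$$X-kR=\sum_{j\in\Gamma}W_j,\qquad W_j=\mathbf 1\{j\in J\}Z_j-Y_j.$$

Each $W_j$ is bounded, has mean zero, and is $2$-stable. Direct calculation gives $\sum_nc_n=1/\rho$ and $\sum_nc_n^2=\tanh(\rho/2)/\rho^2$.

The variable $Y_j$ is a sum of independent terms, one per unit. The sum of their second moments is

$$\sigma^2\frac uK\sum_nc_n^2\le\sigma^2/2, \tag{9}$$

and this bounds $\operatorname{Var}Y_j$.

To compute the covariance with $Z_j$, condition on $b_n(x)=j$, where $n=mG+n'$ and $0\le n'<G$. If $j$ was visited in an earlier epoch, $Z_j$ has conditional mean zero by symmetry. Otherwise, an event of probability $(1-\eta)^{um}$, the element $x$ arrives first with probability

$$\pi=\int_0^1\Big(1-\frac{n'+\tau}K\Big)^{u-1}d\tau.$$

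If it does not, the first visitor is uniform among the other $u-1$ elements. Hence

$$\mathbb E[Z_j\mid b_n(x)=j]=\xi_x\,(1-\eta)^{um}\Big(\pi-\frac{1-\pi}{u-1}\Big).$$

We have $1-\pi\le(u-1)\eta$, and $1-y\ge e^{-(1+\eta)y}$ for $0\le y\le\eta$. The coefficient of $\xi_x$ is therefore at least $c_n-\eta$, so

$$\mathbb EZ_jY_j\ge\sigma^2\frac uK\sum_nc_n(c_n-\eta).$$

For $j\in J$, this and (9) give

$$\operatorname{Var}W_j\le\sigma^2\Big(1-\frac{\tanh(\rho/2)}{(1+\eta)\rho}+2\eta\Big)=\big(\alpha(u/k)+o(1)\big)\sigma^2.$$

The last step is uniform because $\rho=(1+o(1))u/k$ and $\rho\,\alpha'(\rho)$ is bounded. Each of the $o(k)$ bins outside $J$ contributes at most $\sigma^2/2$. By (7),

$$\operatorname{Var}X\le p\sum_j\operatorname{Var}W_j\le V:=\big(\alpha(u/k)+o(1)\big)k\sigma^2. \tag{10}$$

**The variance never exceeds $k\sigma^2$.** If $u\le12K$, this follows from (10) for large $k$. Otherwise put $y=u/K>12$. Write $X-kR=A+B$, where $A$ sums $Z_j$ over the $f\le k$ output bins visited in round $0$.

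Given $f$, the winners of those bins form a uniform sample without replacement. Since $u\ge2k$,

$$\mathbb EA^2=\sigma^2\,\mathbb E\frac{f(u-f)}{u-1}\le k\sigma^2\frac{u-k}{u-1}\le k\sigma^2\Big(1-\frac1{2y}\Big).$$

A bin is missed in round $0$ with probability at most $e^{-y}$, and its winner is still uniform given that event. Thus $\mathbb EB=0$, and (7) gives $\mathbb EB^2\le2k\sigma^2e^{-y}$. By Cauchy–Schwarz,

$$\operatorname{Var}X\le k\sigma^2\Big(1-\frac1{2y}+2\sqrt2\,e^{-y/2}+2e^{-y}\Big)\le k\sigma^2.$$

This proves (2).

**Tails.** The independent terms of $Y_j$ are bounded by $1$, and their means sum to zero. Using $e^y\le1+y+y^2$ for $|y|\le1$, together with (9), we get

$$\mathbb Ee^{\pm Y_j}\le e^{\sigma^2/2}\le1+\sigma^2.$$

Also $\mathbb E\cosh Z_j\le1+\sigma^2$. By convexity, $\mathbb E\cosh(W_j/2)\le1+\sigma^2$.

For $|\lambda|\le1/4$, the error in the quadratic Taylor approximation to $e^{\lambda w}$ is at most $C|\lambda|^3(\cosh(w/2)-1)$. Hence

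$$\log\mathbb Ee^{\lambda W_j}\le\tfrac12\lambda^2\operatorname{Var}W_j+C\sigma^2|\lambda|^3.$$

For $|\lambda|\le1/(8L)$, Lemma 2 applies to $\lambda W_j$. We may take $V\ge k\sigma^2/2$, so

$$\log\mathbb Ee^{\lambda(X-kR)}\le\frac{V\lambda^2}{2(1-CL|\lambda|)}\qquad\text{for }|\lambda|<\frac1{CL}.$$

Markov's inequality with $\lambda=\pm k\delta/(V+CLk\delta)$ gives (3). ∎

### A.4 Proof of Theorem 2

Only the tail bounds remain. Here $\theta=s/4$, and we take $\theta\ge2$. Write $\Phi(z)=(1+z)\ln(1+z)-z$. We bound the probability that $X$ lies beyond $(1+z)kR$, for $z\ge-1$.

**Case $|\ln(1+z)|\le\theta$.** Apply Lemma 2 to $\lambda$ times the match indicators. For $|\lambda|\le\theta$,

$$\mathbb Ee^{\lambda X}\le\big(1+R(e^{p\lambda}-1)\big)^{k/p}\le\exp\big(kR(e^{p\lambda}-1)/p\big).$$

The choice $p\lambda=\ln(1+z)$ gives the bound $\exp(-kR\,\Phi(z)/p)$.

**Case $1+z<e^{-\theta}$.** Use the previous bound at $1+z=e^{-\theta}$. There $\Phi=1-(1+\theta)e^{-\theta}$, whereas $\Phi\le1$ throughout $[-1,0]$. The exponent loses at most a further factor $1-(1+\theta)e^{-\theta}$.

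**Case $1+z>e^\theta$.** We may assume $R\le e^{-\theta}$, since otherwise the event is impossible. Condition on the trajectories of the $a$ common elements, and let $T_j$ be their first visit time to bin $j$. Bin $j$ matches exactly when none of the other $u-a$ elements arrives earlier.

For $I\subseteq J$, apply Lemma 2 to these other elements. For $j\in I$, take $\varphi_j$ to be $-\theta$ times their number of visits to $j$ before $T_j$, and take $\varphi_j=0$ otherwise. For $j\in I$, Lemma 1 gives

$$\big(\mathbb Ee^{p\varphi_j}\big)^{1/p}\le e^{-\kappa T_j},\qquad \kappa=\frac{(1-e^{-\theta})(u-a)}{pK}.$$

So all bins of $I$ match with conditional probability at most $\prod_{j\in I}e^{-\kappa T_j}$. Expanding $(1+z)^X$ over subsets $I$ yields

$$\mathbb E(1+z)^X\le\mathbb E\prod_{j\in J}(1+ze^{-\kappa T_j})\le\mathbb E\prod_{x\in S_1\cap S_2}\prod_{n\ge0}\big(1+ze^{-\kappa(n+\tau_n(x))}\big)\le e^{za/\kappa}.$$

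The middle inequality holds because distinct bins have distinct first visits. The last uses the independence of the $\tau_n(x)$.

Now $a/\kappa\le(1+\varepsilon')kR$, where $\varepsilon'=O(e^{-\theta})+o(1)$. Also $\Phi(z)\ge z$, because $\ln(1+z)\ge2$. Markov's inequality gives the bound $\exp(-(1-\varepsilon')kR\,\Phi(z))$.

Taking $s$ and then $k$ large makes the loss in every case at most $\varepsilon$. ∎

### A.5 Proof of Theorem 3

**Every LSH function comes from an ordering.** This step is essentially the completeness theorem of Broder and Mitzenmacher (2001). Let $h$ satisfy (1).

Distinct singletons almost surely have distinct hashes, and $h(S)=h(\{x\})$ with probability $1/|S|$ for each $x\in S$. So almost surely $h(S)=h(\{m(S)\})$ for a unique $m(S)\in S$. For $S'\subseteq S$, the event $m(S)=m(S')$ is contained in the event $m(S)\in S'$. Both have probability $|S'|/|S|$, so they coincide almost surely.

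List $\Omega$ by repeatedly removing $m$ of the remaining set. Then $m(S)$ is the first element of $S$ in this list.

**Reduction to independent vectors.** Fix the resulting $k$ orderings, giving the first element of each rank $D$ and the last rank $1$. Sample $x_1,\dots,x_u$ independently and uniformly from $\Omega$. Put

$$V_j(i)=\frac{\operatorname{rank}_j(x_i)-\zeta_i}{D},$$

with independent uniform $\zeta_i\in[0,1]$. The vectors $V(i)\in[0,1]^k$ are i.i.d. and have uniform marginals.

Let $N_i$ count the coordinates in which $V(i)$ is the largest, and put $\mu=k/u$. The $N_i$ are exchangeable and sum to $k$. Hence $X'=N_1+\dots+N_a$ has mean $kR$, and

$$\operatorname{Var}(X'/k)=\frac{a(u-a)}{k^2(u-1)}\operatorname{Var}N_1=\frac{\sigma^2}k\cdot\frac u{u-1}\cdot\frac{\operatorname{Var}N_1}\mu.$$

If the $x_i$ are distinct, $X'$ counts the matches of $\{x_1,\dots,x_a\}$ and $\{x_1,\dots,x_u\}$. A repetition has probability at most $u^2/(2D)$, and $|X'/k-R|\le1$. By averaging over the orderings and the sample, it suffices to prove

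$$\frac u{u-1}\cdot\frac{\operatorname{Var}N_1}\mu\ge\beta. \tag{11}$$

**First bound.** Since $N_1$ is a nonnegative integer, $\operatorname{Var}N_1\ge\mu-\mu^2$. This gives $(u-k)/(u-1)$.

**A conditional variance inequality.** Put $n=u-1$ and condition on $y=V(1)$. The conditional mean of $N_1$ is $A=\sum_jy_j^n$. For fixed $y$, let

$$\Lambda_{ij}=\operatorname{Cov}\big(\mathbf 1\{V_i(2)<y_i\},\,\mathbf 1\{V_j(2)<y_j\}\big).$$

The conditional covariance of winning coordinates $i$ and $j$ is $(y_iy_j+\Lambda_{ij})^n-(y_iy_j)^n$. By convexity, this is at least $n(y_iy_j)^{n-1}\Lambda_{ij}$. Using this for $i\ne j$, we obtain

$$\operatorname{Var}(N_1\mid y)\ge\sum_j(y_j^n-y_j^{2n})+Q-Q_0, \tag{12}$$

where

$$Q=n\sum_{i,j}(y_iy_j)^{n-1}\Lambda_{ij}\ge0,\qquad Q_0=n\sum_jy_j^{2n-1}(1-y_j).$$

The first sum in (12) has expectation $\mu n/(2n+1)$, and $\mathbb EQ_0=k/(4n+2)$.

**Second bound.** Let $H=\sum_jy_j^{n-1}(1-y_j)$, so that $\mathbb EH=\mu/n$. Passing to complementary events shows $\Lambda_{ij}\ge-(1-y_i)(1-y_j)$. Hence $Q_0-Q\le nH^2$.

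Also $Q_0-Q\le Q_0\le A$, because $ny^{n-1}(1-y)\le1$ on $[0,1]$. Since $A\le\mu+\frac14+(A-\mu)^2$,

$$Q_0-Q\le(A-\mu)^2+\min\{\mu+\tfrac14,\ nH^2\}\le(A-\mu)^2+H\sqrt{n(\mu+\tfrac14)}.$$

Substitute this into (12) and use $\operatorname{Var}N_1=\mathbb E(A-\mu)^2+\mathbb E\operatorname{Var}(N_1\mid y)$. The terms $\mathbb E(A-\mu)^2$ cancel, leaving

$$\frac{\operatorname{Var}N_1}\mu\ge\frac n{2n+1}-\sqrt{\frac{\mu+1/4}n}.$$

Multiplying by $u/(u-1)\le2$ gives the second bound.

**Third bound.** This is trivial for $u=2$, so let $n\ge2$. With $y'=V(2)$, we have $\mathbb EQ=n\,\mathbb E\,T(y,y')^2$, where

$$T(y,y')=\sum_jy_j^{n-1}\big(\mathbf 1\{y'_j<y_j\}-y_j\big).$$

Symmetrizing in $y$ and $y'$ is an orthogonal projection. It turns $T$ into

$$\tfrac12\sum_j\big(\max\{y_j,y'_j\}^{n-1}-y_j^n-(y'_j)^n\big).$$

Centering in each of $y$ and $y'$ is another orthogonal projection. It gives $-\frac12\sum_j\chi_j$, where

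$$\chi_j=\int_0^1\big(\mathbf 1\{y_j<t\}-t\big)\big(\mathbf 1\{y'_j<t\}-t\big)\,d\nu(t),\qquad d\nu=(n-1)t^{n-2}dt.$$

As in the Welch (1974) bound, the cross terms are nonnegative:

$$\mathbb E\chi_i\chi_j=\iint\operatorname{Cov}\big(\mathbf 1\{y_i<t\},\mathbf 1\{y_j<t'\}\big)^2d\nu(t)\,d\nu(t')\ge0.$$

The diagonal terms are

$$\mathbb E\chi_j^2=\iint(\min\{t,t'\}-tt')^2d\nu(t)\,d\nu(t')=\frac{(n-1)^2}{n(n+1)^2(2n+1)}.$$

Projections do not increase the $L^2$ norm, so $\mathbb EQ\ge\frac{nk}4\mathbb E\chi_1^2$. By (12),

$$\frac{\operatorname{Var}N_1}\mu\ge\frac n{2n+1}-\frac{n+1}{2(2n+1)}+\frac{(n-1)^2}{4(n+1)(2n+1)}=\frac{(n-1)(3n+1)}{4(n+1)(2n+1)}.$$

Multiplying by $(n+1)/n$ gives the third bound and completes the proof of (11). ∎
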